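\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\B}[1]{\dot B^{\beta}_{p,#1}}
\newcommand{\BS}{\mathrm{BS}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{The Exact Range of Norm Inflation for Inviscid and Fully Dissipative Boussinesq Systems in Homogeneous Besov Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

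\begin{abstract}
We determine all $\beta\in\R$ and $1\le p,q,r\le\infty$ for which the two-dimensional Boussinesq system exhibits norm inflation in $\B q(\R^2)\times\B r(\R^2)$. The inviscid system does so in every such space except $L^2\times L^2$ and $\dot B^{1+2/p}_{p,1}\times\dot B^{1+2/p}_{p,1}$. Apart from these, the inflation can be placed in the density unless $\B r=L^2$. For the fully dissipative system, the density inflates exactly when $|\beta-\frac2p|>1$, or $\beta-\frac2p=1$ and $(q,r)\ne(1,1)$, or $(\beta,p)=(-1,\infty)$. In the remaining spaces the velocity inflates exactly when $q<r$. This completes recent results of Chen--Xie and Li--Yu.
\end{abstract}

\section{Introduction}

We study the Cauchy problem on $\R^2$ for the Boussinesq system
\begin{equation}\label{eq:B}
\begin{cases}
\partial_tu-\mu\Delta u+u\cdot\nabla u+\nabla P=\rho e_2,\qquad \diver u=0,\\
\partial_t\rho-\nu\Delta\rho+u\cdot\nabla\rho=0,\\
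(u,\rho)|_{t=0}=(u_0,\rho_0),
\end{cases}
\end{equation}
with velocity $u$, density $\rho$, pressure $P$ and $e_2=(0,1)$. The system is \emph{inviscid} if $\mu=\nu=0$ and \emph{fully dissipative} if $\mu,\nu>0$. A \emph{smooth solution} on $[0,T]$ is a solution in $C([0,T];H^\infty)$, where $H^\infty=\bigcap_mH^m$. Throughout,
\[
\beta\in\R,\qquad 1\le p,q,r\le\infty,\qquad \gamma:=\beta-\frac2p .
\]
We say that \emph{norm inflation} holds in $\B q\times\B r$ if, for every $\eps>0$, there are $0<t^*<\eps$ and a smooth solution on $[0,t^*]$ with $(u_0,\rho_0)\in C_c^\infty$ such that
\[
\|u_0\|_{\B q}+\|\rho_0\|_{\B r}<\eps,\qquad
\|u(t^*)\|_{\B q}+\|\rho(t^*)\|_{\B r}>\frac1\eps .
\]
We speak of \emph{density inflation} if one can arrange $\|\rho(t^*)\|_{\B r}>1/\eps$. Our aim is to decide both properties for every choice of indices.

\textbf{The inviscid case.}
Local well-posedness is known in $H^s$, $s>2$ \cite{CN}, and in $B^{1+2/p}_{p,1}$, $1<p<\infty$ \cite{LWZ}. Ill-posedness at Lipschitz regularity was studied in \cite{EM,BHI}. On the critical line $\gamma=1$, velocity inflation for the Euler equations ($\rho=0$) is due to Bourgain and Li \cite{BL} for $1<p<\infty$, $q>1$, and to Shikh Khalil \cite{SK} for $p=\infty$, $1<q<\infty$. Bianchini and Mart\'inez-Zoroa \cite{BM} recently proved instantaneous loss of $H^2$ regularity for the Boussinesq system, driven by the density.

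Below the critical line, ill-posedness for the Euler equations was established in \cite{CMO,Luo1}. For \eqref{eq:B}, Li and Yu \cite{LY} proved density inflation in the nonhomogeneous spaces with $1<p<\infty$ and $0<\beta<1+\frac2p$. Chen and Xie \cite{CX} proved it in $\B q\times\B r$ under the conditions
\[
\beta\ne0,\qquad p>1,\qquad -2<\gamma<1 .
\]
Our first theorem replaces these conditions by necessary and sufficient ones.

\begin{theorem}[The inviscid system]\label{thm:inv}
Let $\mu=\nu=0$.
\begin{enumerate}
\item[(i)] Density inflation holds in $\B q\times\B r$ if and only if
\[
(\beta,p,r)\ne(0,2,2)\quad\text{and}\quad(\gamma,q,r)\ne(1,1,1).
\]
\item[(ii)] Norm inflation holds in every space $\B q\times\B r$ other than $L^2\times L^2$ and $\dot B^{1+2/p}_{p,1}\times\dot B^{1+2/p}_{p,1}$, and it fails in these.
\end{enumerate}
\end{theorem}

\textbf{The fully dissipative case.}
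The velocity is now critical when $\gamma=-1$. For the three-dimensional Navier--Stokes equations, norm inflation in $\dot B^{-1}_{\infty,q}$ goes back to Bourgain and Pavlovi\'c \cite{BP} for $q=\infty$, and was extended down to $1\le q\le2$ by Wang \cite{Wang}. Luo \cite{Luo2} treated supercritical Besov spaces of nonzero regularity. For the Boussinesq system, Li and Wang \cite{LW} considered $\dot B^{-1}_{\infty,\infty}$ on $\mathbb T^3$. In the plane, Chen and Xie \cite{CX} obtained density inflation for $\beta\neq0$, $p>1$ and $-2<\gamma<-1$. The full answer is as follows.

\begin{theorem}[The fully dissipative system]\label{thm:diss}
Let $\mu,\nu>0$.
\begin{enumerate}
\item[(i)] Density inflation holds in $\B q\times\B r$ if and only if one of the following holds:
\[
\text{\rm(a) }|\gamma|>1;\qquad
\text{\rm(b) }\gamma=1\text{ and }(q,r)\ne(1,1);\qquad
\text{\rm(c) }(\beta,p)=(-1,\infty).
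\]
\item[(ii)] Norm inflation holds if and only if {\rm(a)}, {\rm(b)} or {\rm(c)} holds, or $q<r$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{CX} the data are small in $\B1$, the density becomes large in $\B\infty$, and the velocity stays small. Proposition \ref{prop:noncrit} has this stronger form whenever $\beta\ne0$ and $\gamma>-2$, so it contains both theorems of \cite{CX}. At $\beta=0$ the stronger form is impossible, since $\|\rho(t)\|_{L^p}$ does not increase. Density inflation with a fixed index $r$ holds there nevertheless.
\end{remark}

\begin{remark}
For $\gamma\le1$ in Theorem \ref{thm:inv}(i) and $\gamma\le-1$ in Theorem \ref{thm:diss}(i), the inflation takes place at high frequencies and also holds in the nonhomogeneous spaces $B^\beta_{p,q}\times B^\beta_{p,r}$; see Remark \ref{rem:nonhom}. For larger $\gamma$ our examples live at low frequencies, so there is no conflict with the local theory in nonhomogeneous spaces. For $\gamma\le-2$ we do not claim that the homogeneous norm of $\rho(t^*)$ is finite. Its nonhomogeneous norm is finite and large. We do not classify the nonhomogeneous spaces completely, nor inflation of the velocity alone.
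\end{remark}

\textbf{Idea of the proof.}
Off the critical lines, we transport a passive scalar by a steady radial vortex, as in \cite{CMO,Luo1,Luo2,LY,CX}. We fix this solution first and rescale afterwards, so that buoyancy and dissipation become small parameters; this order of limits is familiar from \cite{CCT} and is used for Navier--Stokes in \cite{FWW}. Lower bounds pass to the limit by Fatou's lemma, so no error estimate in a Besov norm is needed. This removes the restrictions on $p$ and $\gamma$. To reach $\beta=0$, we observe that a strong linear strain turns the $\dot B^0_{p,r}$ norm into the $L^p$ norm, and that the two are inequivalent unless $p=r=2$.

For $\gamma=1$ we create a large deformation at a hyperbolic point by adding many weak layers at separated scales. This follows the scenario of \cite{BL,EJ}. Inductive gluing of density layers supported in a cone appears in \cite{BM} in the $H^2$ setting. We use one induction for velocity layers and density layers, and it covers all $p$ and all $(q,r)\neq(1,1)$.

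The spaces $\dot B^0_{2,q}\times L^2$ with $q>2$ need a different mechanism. We construct two-dimensional Euler flows that move a fixed fraction of their energy from an arbitrarily high frequency to frequency one. The tool is a Cauchy--Kovalevskaya argument in semi-Lagrangian coordinates. Such coordinates are classical for hydrostatic flows \cite{Br}; for analyticity in a single direction, compare \cite{CKV}.

In case (c) of Theorem \ref{thm:diss}, a rapidly oscillating wave decays at once and leaves its mean flux behind as new initial data. This is the high-to-low transfer of \cite{BP,Wang,CP}. For $(q,r)=(1,\infty)$ we apply it twice in succession.

Section \ref{sec:2} contains the common tools. Sections \ref{sec:3} and \ref{sec:4} prove Theorems \ref{thm:inv} and \ref{thm:diss}. The a priori bounds that exclude inflation are of a standard type and are proved in Appendix \ref{app}.

\section{Preliminaries}\label{sec:2}

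\subsection{Besov Norms}

Let $\chi$ be smooth and radial, with $0\le\chi\le1$, $\chi=1$ on $B(0,1)$ and $\chi=0$ outside $B(0,2)$. Set $\dot S_j=\chi(2^{-j}D)$, $\dot\Delta_j=\dot S_j-\dot S_{j-1}$, and
\[
\|f\|_{\B r}=\big\|\big(2^{j\beta}\|\dot\Delta_jf\|_{L^p}\big)_{j\in\mathbb Z}\big\|_{\ell^r}\in[0,\infty].
\]
This norm is invariant under isometries of $\R^2$. All dilation factors $\lambda$ below are powers of $2$, so that $\|f(\lambda\,\cdot)\|_{\B r}=\lambda^\gamma\|f\|_{\B r}$. We write $\nabla^\perp=(-\partial_2,\partial_1)$ and $x^\perp=(-x_2,x_1)$. The Leray projector is $\PP$, and $\QQ=I-\PP$. For Bernstein's inequalities and the Besov embeddings we refer to \cite[Chapter 2]{BCD}.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] If $f_n\to f$ in $\mathcal S'$, then $\|f\|_{\B r}\le\liminf\|f_n\|_{\B r}$. The same holds when the norm is restricted to finitely many blocks.
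\item[(b)] If $m\in\mathbb N_0$ and $2m+2+\gamma>0$, then $\|\Delta^mf\|_{\B1}\lesssim\|f\|_{W^{k,1}}$ for $k$ large.
\item[(c)] A Schwartz function $g$ whose Fourier transform vanishes near $0$ is a limit of $C_c^\infty$ functions in $\B1\cap H^\infty$. The same holds within divergence-free fields.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is Fatou's lemma, since $\dot\Delta_jf_n\to\dot\Delta_jf$ pointwise. Part (b) follows from $2^{j\beta}\|\dot\Delta_j\Delta^mf\|_{L^p}\lesssim2^{j(2m+2+\gamma)}\|\dot\Delta_jf\|_{L^1}$. For (c), take $\Delta^m(\chi(\cdot/R)\Delta^{-m}g)$ with $R\to\infty$ and use (b). For a divergence-free field, apply this cutoff to its stream function.
\end{proof}

\subsection{Stability and Rescaling}

For $\mu,\nu,\kappa,\iota\ge0$, let $\BS(\mu,\nu,\kappa,\iota)$ denote the system
\[
\partial_tu-\mu\Delta u+\iota\,u\cdot\nabla u+\nabla P=\kappa\rho e_2,\qquad
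\partial_t\rho-\nu\Delta\rho+\iota\,u\cdot\nabla\rho=0,\qquad\diver u=0 .
\]
We omit $\iota$ when it equals $1$. By the usual energy method \cite{MB}, data in $H^\infty$ give a unique smooth solution, which continues as long as its $H^3$ norm is bounded. For $\kappa=0$ the solution is global.

\begin{lemma}\label{lem:stab}
Fix a smooth solution on $[0,T]$ of one of these systems. Suppose that a sequence of parameters converges to its parameters, and that a sequence of data converges to its data in $H^\infty$. Then the corresponding solutions eventually exist on $[0,T]$ and converge to it in $C([0,T];H^\infty)$.
\end{lemma}

\begin{proof}
Let $E$ be the difference of the two solutions and $\delta$ the distance between the parameters. The dissipation acting on $E$ has a good sign. Hence, for $m\geq3$,
\[
\tfrac d{dt}\|E\|_{H^m}\le C\big(\|E\|_{H^m}+\|E\|_{H^m}^2+\delta\big),
\]
where $C$ depends on $m$ and the fixed solution. Gronwall's inequality and continuation finish the proof.
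\end{proof}

If the data lie in $C_c^\infty$, then $\rho$ is bounded in every $W^{k,1}$ on $[0,T]$. This follows by differentiating its equation, and the bound depends only on $\rho_0$, $T$ and Sobolev norms of $u$. The operators $\dot\Delta_j\PP$ are uniformly bounded on $L^1$, so Duhamel's formula for $u$ gives
\begin{equation}\label{eq:L1}
\sup_{t\le T}\|\dot\Delta_j(u,\rho)(t)\|_{L^1}\le C_k\min\{1,2^{-jk}\}\qquad\text{for all }k\geq0.
\end{equation}

\begin{lemma}[Transfer by scaling]\label{lem:transfer}
Let $(v,\theta)$ be a smooth solution of $\BS(\mu_0,\nu_0,\kappa_0)$ on $[0,T]$. Suppose that, as $\lambda\to0$ or as $\lambda\to\infty$,
\[
(\mu\lambda^{1+\gamma},\nu\lambda^{1+\gamma},\lambda^{\gamma-1})\longrightarrow(\mu_0,\nu_0,\kappa_0).
\]
Then the solution of \eqref{eq:B} with data $\lambda^{-\gamma}(v_0,\theta_0)(\lambda x)$ is eventually smooth up to $t^*=\lambda^{\gamma-1}T$. For every $s\in[1,\infty]$, its data have the same $\B s$ norms as $(v_0,\theta_0)$, and
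\[
\liminf\|\rho(t^*)\|_{\B s}\ge\|\theta(T)\|_{\B s},\qquad
\liminf\|u(t^*)\|_{\B s}\ge\|v(T)\|_{\B s}.
\]
\end{lemma}

\begin{proof}
Write $(u,\rho)(t,x)=\lambda^{-\gamma}(U,\Theta)(\lambda^{1-\gamma}t,\lambda x)$. This substitution preserves the norms, and $(U,\Theta)$ solves $\BS(\mu\lambda^{1+\gamma},\nu\lambda^{1+\gamma},\lambda^{\gamma-1})$ with data $(v_0,\theta_0)$. Apply Lemmas \ref{lem:stab} and \ref{lem:basic}(a).
\end{proof}

\subsection{Choice of the Density Profile}

\begin{lemma}\label{lem:distort}
Let $(\beta,p,r)\ne(0,2,2)$ and $\eps>0$. If $A\in SL_2(\R)$ has sufficiently large operator norm, there is $g\in C_c^\infty$ with
\[
\|g\|_{\B r}<\eps/2,\qquad\|g\circ A^{-1}\|_{\B r}>1/\eps .
\]
If $\beta\ne0$, these two norms may be replaced by $\B1$ and $\B\infty$, respectively.
\end{lemma}

\begin{proof}
Put $L=|A|$ and $D=\diag(L,L^{-1})$. Up to orthogonal factors on both sides, $A^{-1}$ equals $D$, and it also equals $D^{-1}$. By Lemma \ref{lem:basic}(a),(c) and linearity, it therefore suffices to find a Schwartz function $h$, with spectrum away from $0$, such that the ratio of the norms of $h\circ D$ and $h$ is either very large or very small for all large $L$.

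Let $\widehat h$ be compactly supported in $\{1\le|\xi_1|\le2\}$. For large $L$, the spectrum of $h\circ D$ lies in $\{L\le|\xi|\le3L\}$. Hence
\[
\|h\circ D\|_{\B s}\sim L^\beta\|h\|_{L^p}\qquad(1\le s\le\infty),
\]
with constants independent of $h$. This proves the lemma for $\beta\ne0$.

For $\beta=0$ we must make $\|h\|_{L^p}/\|h\|_{\dot B^0_{p,r}}$ very large or very small. Take nonzero real Schwartz functions $\phi_1,\phi_2$ on $\R$ with spectra in $\{1\le|\xi|\le2\}$ and $[-1,1]$, such that $|\phi_2|\ge1$ on $[0,2\pi]$. Set
\[
h(x)=\sum_{n=1}^N\phi_1(x_1-y_n)\phi_2(x_2)\cos(2^{5n}x_2).
\]
Each term meets at most three dyadic blocks, and no block meets two terms. Thus $\|h\|_{\dot B^0_{p,r}}\sim N^{1/r}$ for any $y_n\in\R$. If $r\ne p$, take the $y_n$ far apart, so that $\|h\|_{L^p}\sim N^{1/p}$. If $r=p\neq2$, take $y_n=0$. Then $\|h\|_{L^p}$ is comparable to $\|\sum_n\cos(2^{5n}\cdot)\|_{L^p(0,2\pi)}$, which is $\gtrsim N^{1/2}$ for $p>2$ and $\lesssim N^{1/2}$ for $p<2$. In each case the ratio tends to $0$ or $\infty$ as $N\to\infty$.
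\end{proof}

\section{The Inviscid Case}\label{sec:3}

\subsection{Density Inflation off the Critical Line}

The first proposition serves both systems.

\begin{prop}\label{prop:noncrit}
Let $(\beta,p,r)\ne(0,2,2)$. Assume either that $\mu=\nu=0$ and $\gamma\ne1$, or that $\mu,\nu\ge0$ and $|\gamma|>1$. Then density inflation holds in $\B1\times\B r$. If $\beta\neq0$, one can have $\|\rho_0\|_{\B1}<\eps/2$ and $\|\rho(t^*)\|_{\B\infty}>1/\eps$. If $\gamma>-2$, one can also have $\sup_{t\le t^*}\|u(t)\|_{\B1}<\eps$.
\end{prop}

\begin{proof}
\textbf{Step 1. A passive scalar.}
Take $m$ as in Lemma \ref{lem:basic}(b) and a nonzero radial $\psi\in C_c^\infty$, so small that
\[
v=\nabla^\perp\Delta^m\psi=\Omega(|x|)x^\perp\quad\text{satisfies}\quad\|v\|_{\B1}<\eps/2 .
\]
This is a steady Euler flow. Its flow map $\Phi_t$ rotates $x$ by the angle $t\Omega(|x|)$. Pick $x_0\ne0$ with $\Omega'(|x_0|)\ne0$. Then $|\nabla\Phi_t(x_0)|\to\infty$ as $t\to\infty$. Fix $T$ so that Lemma \ref{lem:distort} applies to $A=\nabla\Phi_T(x_0)$, and let $g$ be the resulting profile. Put
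\[
\theta_0(x)=2^{-n\gamma}g\big(2^n(x-x_0)\big),\qquad\theta(t)=\theta_0\circ\Phi_t^{-1}.
\]
Then $(v,\theta)$ solves $\BS(0,0,0)$, and $\theta_0$ has the same norms as $g$. As $n\to\infty$,
\[
2^{n\gamma}\theta\big(T,\Phi_T(x_0)+2^{-n}y\big)\longrightarrow g(A^{-1}y)
\]
pointwise and boundedly. The left side has the same norms as $\theta(T)$. By Lemma \ref{lem:basic}(a), we can fix $n$ so that the norm of $\theta(T)$ exceeds $1/\eps$.

\textbf{Step 2. Rescaling.}
Let $\lambda\to\infty$ if $\gamma<1$, and $\lambda\to0$ if $\gamma>1$. Under either hypothesis, the three parameters in Lemma \ref{lem:transfer} tend to $0$, and so does $t^*$. This proves the assertions about the density.

\textbf{Step 3. The velocity.}
Let $(U,\Theta)$ be as in the proof of Lemma \ref{lem:transfer}, and write $\mu'=\mu\lambda^{1+\gamma}$. Since $\PP\diver(v\otimes v)=0$,
\[
U(t)-e^{\mu't\Delta}v=\int_0^te^{\mu'(t-\tau)\Delta}\PP\big[\lambda^{\gamma-1}\Theta e_2-\diver(U\otimes U-v\otimes v)\big]\,d\tau .
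\]
We know that $U\to v$ in $H^\infty$ and that $\Theta$ is bounded in $W^{k,1}$. So the bracket tends to $0$ in every $W^{k,1}$, uniformly on $[0,T]$. If $\gamma>-2$, Lemma \ref{lem:basic}(b) with $m=0$ gives $\|U(t)\|_{\B1}\le\|v\|_{\B1}+o(1)$.
\end{proof}

\subsection{Density Inflation on the Critical Line}

In this subsection $\mu=\nu=0$. We call $(u,\rho)$ \emph{symmetric} if $u_1$ is odd in $x_1$ and even in $x_2$, while $u_2$ and $\rho$ are even in $x_1$ and odd in $x_2$. By uniqueness, the evolution preserves this property. A smooth solution $(\bar u,\bar\rho)$ is \emph{admissible} if it is symmetric and $\bar\rho_0$ vanishes near the origin. For such a solution $\bar u(t,0)=0$, the density $\bar\rho(t)$ vanishes near the origin, and
\[
\nabla\bar u(t,0)=S(t)=\diag(-\sigma(t),\sigma(t)).
\]
We set $b(t)=\int_0^t\sigma$ and $A(t)=\diag(e^{-b(t)},e^{b(t)})$.

\subsubsection{The Local Model and Its Stability}

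A very small layer placed at the origin feels only the linear field $Sy$. Its velocity $U$ and density $\Theta$ should therefore solve
\begin{equation}\label{eq:model}
\begin{aligned}
&\partial_tU+(Sy+U)\cdot\nabla U+SU+\nabla P=\Theta e_2,\qquad\diver U=0,\\
&\partial_t\Theta+(Sy+U)\cdot\nabla\Theta=0 .
\end{aligned}
\end{equation}
Let $W=\partial_1U_2-\partial_2U_1$, and put $(\widetilde W,\widetilde\Theta)(t,z)=(W,\Theta)(t,A(t)z)$. Then \eqref{eq:model} is equivalent to
\begin{equation}\label{eq:model2}
\begin{aligned}
&\partial_t\widetilde W+\widetilde U\cdot\nabla\widetilde W=e^b\partial_1\widetilde\Theta,\qquad
\partial_t\widetilde\Theta+\widetilde U\cdot\nabla\widetilde\Theta=0,\\
&\widetilde U=\nabla^\perp(e^{2b}\partial_1^2+e^{-2b}\partial_2^2)^{-1}\widetilde W .
\end{aligned}
\end{equation}
Assume that $T\le1$, that $-1\le b\le B$ on $[0,T]$, and that $(U_0,\Theta_0)\in C_c^\infty$. Set $\mathcal E=\|\widetilde W\|_{H^3\cap\dot H^{-1}}+\|\widetilde\Theta\|_{H^4}$. Then $\|\widetilde U\|_{H^4}\le C_B\mathcal E$, and the usual energy estimates give $\mathcal E'\le C_B(\mathcal E+\mathcal E^2)$. Hence there is $c_B>0$ with the following property. If $T\mathcal E(0)\le c_B$, then \eqref{eq:model2} has a smooth solution on $[0,T]$ with
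\begin{equation}\label{eq:modelbd}
\mathcal E(t)\le C_B\mathcal E(0),\qquad\int_0^T\|\widetilde U\|_{L^\infty}\,dt\le\frac12 .
\end{equation}
The constants depend on the background solution only through $B$. The functions $W,\Theta$ remain compactly supported and $\int W=0$. Consequently
\begin{equation}\label{eq:decay}
|\nabla^kU(t,y)|\lesssim_k(1+|y|)^{-2-k}.
\end{equation}

\begin{lemma}[Gluing]\label{lem:glue}
Let $(\bar u,\bar\rho)$ be admissible on $[0,T]$, and let $(U,\Theta)$ be a solution of \eqref{eq:model} as above, not necessarily symmetric. For large $\lambda$, the solution $(u,\rho)$ with data $(\bar u_0,\bar\rho_0)+\lambda^{-1}(U_0,\Theta_0)(\lambda x)$ is smooth on $[0,T]$. As $\lambda\to\infty$,
\[
\lambda(u-\bar u,\rho-\bar\rho)(t,y/\lambda)\longrightarrow(U,\Theta)(t,y)\quad\text{in }C([0,T];H^3).
\]
\end{lemma}

\begin{proof}
The inviscid system is invariant under $f\mapsto f_\lambda=\lambda f(t,\cdot/\lambda)$. Put $E=(E_1,E_2)=(u_\lambda-\bar u_\lambda-U,\ \rho_\lambda-\bar\rho_\lambda-\Theta)$. Then $E(0)=0$ and
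\begin{align*}
\partial_tE_1+(\bar u_\lambda+U+E_1)\cdot\nabla E_1+E_1\cdot\nabla(\bar u_\lambda+U)+\nabla P'&=E_2e_2-F_1,\\
\partial_tE_2+(\bar u_\lambda+U+E_1)\cdot\nabla E_2+E_1\cdot\nabla(\bar\rho_\lambda+\Theta)&=-F_2,
\end{align*}
where
\[
F_1=(\bar u_\lambda-Sy)\cdot\nabla U+U\cdot\nabla(\bar u_\lambda-Sy),\qquad
F_2=(\bar u_\lambda-Sy)\cdot\nabla\Theta+U\cdot\nabla\bar\rho_\lambda .
\]
For $\lambda\geq1$, the gradients of $\bar u_\lambda$ and $\bar\rho_\lambda$ are uniformly bounded in $W^{3,\infty}$, and $|\bar u_\lambda|\le C|y|$. Also $\bar u_\lambda-Sy$ and $\bar\rho_\lambda$ tend to $0$ pointwise with all their derivatives. By \eqref{eq:decay} and dominated convergence, $F\to0$ in $L^1(0,T;H^3)$. Only derivatives of $\bar u_\lambda$ enter the energy estimate, so
\[
\tfrac d{dt}\|E\|_{H^3}\le C\big(\|E\|_{H^3}+\|E\|_{H^3}^2+\|F\|_{H^3}\big)
\]
with $C$ independent of $\lambda$. The claim follows by Gronwall's inequality and continuation.
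\end{proof}

\subsubsection{Accumulation of the Strain}

We use two symmetric profiles $(U^\circ,\Theta^\circ)\in C_c^\infty$.
\begin{itemize}
\item The \emph{velocity profile} is $U^\circ=\nabla^\perp(z_1z_2\chi(z))$, $\Theta^\circ=0$.
\item The \emph{density profile} has $U^\circ=0$ and $\Theta^\circ\not\equiv0$, with $z_2\Theta^\circ\ge0$ and support in $\{1\le|z|\le2,\ |z_1|\le|z_2|/20\}$.
\end{itemize}

\begin{lemma}\label{lem:increment}
For each profile and each $B\ge1$ there are $c,C>0$ with the following property. If $T\le1$, $-1\le b\le B$ and $0<a\le c$, then the solution of \eqref{eq:model} with data $a(U^\circ,\Theta^\circ)$ exists on $[0,T]$ and satisfies
\[
cat-Ca^2\le\partial_2U_2(t,0)\le Ca .
\]
\end{lemma}

\begin{proof}
Let $W^\circ$ be the curl of $U^\circ$. By \eqref{eq:model2} and \eqref{eq:modelbd}, we have $\widetilde\Theta=a\Theta^\circ+O(a^2)$ in $H^1$. Therefore
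\[
\widetilde W=aW^\circ+a\Big(\int_0^te^{b}\Big)\partial_1\Theta^\circ+O(a^2)\quad\text{in }L^2,
\]
and $\widetilde W$ is supported in $\{\frac12\le|z|\le\frac52\}$. The Biot--Savart law gives
\[
\partial_2U_2(t,0)=-\frac1\pi\int\mathcal K(Az)\widetilde W(t,z)\,dz,\qquad\mathcal K(y)=\frac{y_1y_2}{|y|^4}.
\]
The upper bound follows. It remains to find the sign of the term linear in $a$.

For the velocity profile, write $\chi=\chi(R)$ with $R=|z|$. Then $W^\circ=z_1z_2f(R)$, where $f=\chi''+5\chi'/R$ and $\int_0^\infty Rf\,dR=-4$. In polar coordinates,
\[
-\int\mathcal K(Az)W^\circ\,dz=4\int_0^{2\pi}\frac{\cos^2\vartheta\sin^2\vartheta}{|A(\cos\vartheta,\sin\vartheta)|^4}\,d\vartheta\gtrsim_B1 .
\]
For the density profile,
\[
-\int\mathcal K(Az)\partial_1\Theta^\circ\,dz=e^{-b}\int(\partial_1\mathcal K)(Az)\,\Theta^\circ\,dz,\qquad
\partial_1\mathcal K(y)=\frac{y_2(y_2^2-3y_1^2)}{|y|^6}.
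\]
On the support of $\Theta^\circ$, the point $y=Az$ satisfies $|y_1/y_2|\le e^2/20<1/\sqrt3$. So this integral is also $\gtrsim_B1$. Since $\int_0^te^b\ge t/e$ and $t\le1$, the lower bound follows in both cases.
\end{proof}

\begin{prop}\label{prop:crit}
Let $\gamma=1$ and $(q,r)\ne(1,1)$. Then density inflation holds in $\B q\times\B r$ for the inviscid system.
\end{prop}

\begin{proof}
We have $\dot B^3_{1,s}\hookrightarrow\B s\hookrightarrow\dot B^1_{\infty,\infty}$ for every $s$. It is thus enough to make the data small in $\dot B^3_{1,q}\times\dot B^3_{1,r}$ and the final density large in $\dot B^1_{\infty,\infty}$. If $q>1$, we use the velocity profile and put $s=q$. Otherwise we use the density profile and put $s=r$. In both cases $s>1$.

\textbf{Step 1. Choice of the time.}
Fix $g\in C_c^\infty(B(0,1))$ with $\|g\|_{\dot B^3_{1,1}}<\eps/2$ and $g(0)=2\delta>0$. Recall the Zygmund inequality
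\begin{equation}\label{eq:zyg}
|f(y)+f(-y)-2f(0)|\le C_0|y|\,\|f\|_{\dot B^1_{\infty,\infty}},\qquad f\in H^\infty.
\end{equation}
Choose $\Lambda\ge1$ with $\delta e^\Lambda>C_0/\eps$, and set $B=\Lambda+2$. By \eqref{eq:modelbd}, we can fix $T<\min\{1,\eps\}$ so that, whenever $-1\le b\le B$, the solution of \eqref{eq:model2} with data $(0,g)$ exists on $[0,T]$ and satisfies
\begin{equation}\label{eq:close}
\|\widetilde\Theta(T)-g\|_{L^\infty}\le\delta/2 .
\end{equation}

\textbf{Step 2. A large deformation.}
Take $c,C$ from Lemma \ref{lem:increment}, and let $N=\lceil4\Lambda/(caT^2)\rceil$. Choose $a\le c$ so small that $2Ca\le1$ and $2CNa^2\le1$. Starting from the zero solution, we construct admissible solutions on $[0,T]$ whose strains $\sigma_n$, $n\le N$, satisfy
\begin{equation}\label{eq:ind}
\sigma_n(t)\ge n(cat-2Ca^2)\ge-1 .
\end{equation}
Let $b_n=\int_0^t\sigma_n$. By \eqref{eq:ind}, $-1\le b_n(t)\le b_n(T)+1$ on $[0,T]$.

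Suppose that $n<N$ and $b_n(T)<\Lambda$. Add the layer $a\lambda^{-1}(U^\circ,\Theta^\circ)(\lambda x)$ to the data, with $\lambda$ larger than all earlier choices. For large $\lambda$, Lemmas \ref{lem:glue} and \ref{lem:increment} and the embedding $H^3\subset C^1$ give an admissible solution with
\[
cat-2Ca^2\le\sigma_{n+1}-\sigma_n\le2Ca\le1 .
\]
This proves \eqref{eq:ind} for $n+1$. If the process reaches $n=N$, then $b_N(T)\ge NcaT^2/2-1\ge\Lambda$. It therefore stops after at most $N$ steps, at an admissible solution $(\bar u,\bar\rho)$ with
\[
\Lambda\le b(T)\le\Lambda+1,\qquad-1\le b\le B .
\]

One component of the data of this solution is zero. The other is a sum of at most $N$ layers at distinct dyadic scales. The profile belongs to $\dot B^3_{1,1}$, so Young's inequality for sequences bounds the $\dot B^3_{1,s}$ norm of this sum by a constant times $aN^{1/s}\lesssim a^{1-1/s}$. The constants do not depend on $a$, and we take $a$ so small that this norm is below $\eps/2$.

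\textbf{Step 3. The last layer.}
Add $(0,\lambda^{-1}g(\lambda x))$ to the data of $(\bar u,\bar\rho)$. The total norm is less than $\eps$. By Lemma \ref{lem:glue}, $\lambda\rho(T,\cdot/\lambda)\to\Theta(T)$ in $\mathcal S'$, where $\Theta$ solves \eqref{eq:model} with data $(0,g)$. Apply \eqref{eq:zyg} to $\Theta(T)$ at $y=e^{-b(T)}e_1$, for which $A(T)^{-1}y=e_1$. By \eqref{eq:close} the left side is at least $2\delta$. Hence
\[
\liminf_{\lambda\to\infty}\|\rho(T)\|_{\dot B^1_{\infty,\infty}}\ge\|\Theta(T)\|_{\dot B^1_{\infty,\infty}}\ge2\delta e^\Lambda/C_0>1/\eps .\qedhere
\]
\end{proof}

\subsection{Inflation of the Velocity}

When $q<r$, the linear buoyancy term is enough.

\begin{prop}\label{prop:buoy}
If $\mu,\nu\ge0$, $\gamma<1$ and $q<r$, then norm inflation holds in $\B q\times\B r$.
\end{prop}

\begin{proof}
Let $\phi\neq0$ be a radial Schwartz function with spectrum in $\{1\le|\xi|\le2\}$. The function $g_N=\sum_{n=1}^N2^{-5n\gamma}\phi(2^{5n}x)$ satisfies $\|g_N\|_{\B r}\sim N^{1/r}$ and $\|\PP(g_Ne_2)\|_{\B q}\sim N^{1/q}$. By Lemma \ref{lem:basic}, there is thus $g\in C_c^\infty$ with $\|g\|_{\B r}<\eps$ and $\|\PP(ge_2)\|_{\B q}>2\eps^{-2}$.

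Take the data $(0,\lambda^{-\gamma}g(\lambda x))$ and write $(u,\rho)=\lambda^{-\gamma}(U,\Theta)(t,\lambda x)$. Then $(U,\Theta)$ solves $\BS(\mu\lambda^2,\nu\lambda^2,1,\lambda^{1-\gamma})$. As $\lambda\to0$, Lemma \ref{lem:stab} gives $U(t)\to t\,\PP(ge_2)$. Choose $t^*=\eps/2$ and use Lemma \ref{lem:basic}(a).
\end{proof}

The spaces $\dot B^0_{2,q}\times L^2$ with $q>2$ remain. There the density is conserved and buoyancy is harmless, so the growth must come from the Euler dynamics. We shall use the following form of the abstract Cauchy--Kovalevskaya theorem \cite{Ni}.

\medskip
\emph{Let $X_\tau$, $0<\tau\le1$, be Banach spaces with $X_\tau\subset X_{\tau'}$ and $\|\cdot\|_{\tau'}\le\|\cdot\|_\tau$ for $\tau'<\tau$. Suppose that $\mathcal F(0)=0$ and
\begin{equation}\label{eq:CK}
\|\mathcal F(Z)-\mathcal F(Z')\|_{\tau'}\le\frac{C}{\tau-\tau'}\|Z-Z'\|_\tau
\quad\text{whenever }\|Z\|_\tau,\|Z'\|_\tau<R,\ \tau'<\tau .
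\end{equation}
If $\|Z_0\|_1<R/2$, then $\partial_tZ=\mathcal F(Z)$, $Z(0)=Z_0$, has a solution in $C^1([0,T];X_{1/2})$ with $\|Z\|_{1/2}<R$, where $T>0$ depends only on $C$ and $R$.}

\begin{lemma}\label{lem:euler}
There are $t_0,c_0>0$, a Schwartz function $\alpha$ with spectrum in $B(0,1)$, and a Schwartz field $\varphi$ with compact spectrum away from $0$, with the following property. The smooth Euler solutions $u^k$ with data $u^k_0=k^{-1}\nabla^\perp(\alpha\sin kx_2)$ satisfy
\[
\int u^k(t_0)\cdot\varphi\,dx\ge c_0\qquad\text{for all large }k.
\]
\end{lemma}

\begin{proof}
The main point is to find $T>0$ and $C$, independent of $k\geq1$, such that
\begin{equation}\label{eq:unif}
\|u^k(t)\|_{L^\infty}+\|\nabla P^k(t)\|_{L^\infty}\le C\qquad(0\le t\le T).
\end{equation}

\textbf{Step 1. Semi-Lagrangian coordinates.}
We follow the images of horizontal lines, written as graphs. Let $\Psi_t(x)=(x_1,x_2+h(t,x))$ with $h(0)=0$, and set
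\[
s=\partial_1h,\quad J=1+\partial_2h,\quad V=u\circ\Psi_t,\quad\Pi=P\circ\Psi_t,\quad
M=\begin{pmatrix}J&0\\-s&1\end{pmatrix},\quad m=MV .
\]
We impose $\partial_th=m_2=V_2-sV_1$. The chain rule then turns $\partial_t+u\cdot\nabla$ into $\partial_t+V_1\partial_1$. It also gives
\[
(\nabla P)\circ\Psi_t=J^{-1}M^T\nabla\Pi,\qquad J(\diver u)\circ\Psi_t=\diver m .
\]
The Euler equations become $\diver m=0$ together with
\begin{equation}\label{eq:SL}
\partial_ts=\partial_1m_2,\qquad\partial_tJ=-\partial_1m_1,\qquad\partial_tm=-\mathcal N-\mathcal G\nabla\Pi,
\end{equation}
where
\[
\mathcal N=V_1(\partial_1m+M\partial_1V),\qquad\mathcal G=J^{-1}MM^T,\qquad V=M^{-1}m .
\]
Here we used $(\partial_tM)V=-V_1\partial_1m$. We define the pressure by
\begin{equation}\label{eq:press}
\nabla\Pi=-\big(I+\QQ(\mathcal G-I)\big)^{-1}\QQ\mathcal N .
\end{equation}
When the inverse is given by its Neumann series, the right side lies in the range of $\QQ$, and $\QQ(\mathcal N+\mathcal G\nabla\Pi)=0$. Thus \eqref{eq:SL}--\eqref{eq:press} preserves $\diver m=0$. For $Z=(s,J-1,m)$ it has the form
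\[
\partial_tZ=\mathcal F(Z)=\mathcal L(Z)\partial_1Z,
\]
where the linear operator $\mathcal L(Z)$ is built from products and $\QQ$. No $x_2$-derivative is lost.

\textbf{Step 2. A uniform lifespan.}
Let $X_\tau$ consist of the real functions with finite norm
\[
\|f\|_\tau=\big\|e^{\tau|\xi_1|}(1+|\xi_2|/k)^3\widehat f\,\big\|_{L^1\cap L^2}.
\]
The weight is submultiplicative. So, with constants independent of $k$ and $\tau$, the space $X_\tau$ is an algebra, it embeds in $L^\infty$, and $\QQ$ is bounded on it. Moreover $\|\partial_1f\|_{\tau'}\le(\tau-\tau')^{-1}\|f\|_\tau$. For a small absolute constant $R$, the Neumann series for $J^{-1}$ and for \eqref{eq:press} converge when $\|Z\|_\tau<R$. On this ball $|J-1|\le\frac12$, and $Z\mapsto\mathcal L(Z)$ is bounded and Lipschitz with values in the operators on $X_\tau$. Hence \eqref{eq:CK} holds uniformly in $k$.

Fix a real Schwartz function $\alpha\ne0$ with spectrum in $B(0,1)$, so small that $Z_0=(0,0,u_0^k)$ has norm below $R/2$ in $X_1$ for all $k\geq1$. We obtain $Z$ on an interval $[0,T]$ independent of $k$, with $\|Z\|_{1/2}<R$ and $\|\nabla\Pi\|_{1/4}\le C$.

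Now define $h=\int_0^tm_2$. By \eqref{eq:SL} and $\diver m=0$, we have $\partial_1h=s$ and $1+\partial_2h=J$. For each fixed $k$, $X_{1/4}\subset H^3\cap C_b^3$, so $\Psi_t$ is a $C^3$ diffeomorphism. Reversing Step 1, we see that $V\circ\Psi_t^{-1}$ is a classical Euler solution with bounded gradient, whose velocity and pressure gradient lie in $L^2$. By the $L^2$ uniqueness estimate it equals $u^k$. This proves \eqref{eq:unif}.

\textbf{Step 3. The low-frequency part.}
Since $\partial_1\partial_2(\alpha^2)\not\equiv0$, there is a divergence-free Schwartz field $\varphi$, with compact spectrum away from $0$, such that $\int\alpha^2\partial_1\varphi_1>0$. Let $\ell_k(t)=\int u^k\cdot\varphi$. Then $\ell_k(0)=0$ for large $k$, and
\[
\ell_k'(t)=\int u^k\otimes u^k:\nabla\varphi,\qquad\ell_k'(0)\longrightarrow\frac12\int\alpha^2\partial_1\varphi_1>0 .
\]
Differentiating once more and using $(\partial_t+u^k\cdot\nabla)u^k=-\nabla P^k$, we get
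\[
|\ell_k''|\le C_\varphi\big(\|u^k\|_{L^\infty}\|\nabla P^k\|_{L^\infty}+\|u^k\|_{L^\infty}^3\big).
\]
This is uniformly bounded by \eqref{eq:unif}. Taylor's formula gives the claim for a small fixed $t_0$.
\end{proof}

\begin{prop}\label{prop:B02q}
If $q>2$, then norm inflation holds in $\dot B^0_{2,q}\times L^2$ for the inviscid system, with $\rho\equiv0$.
\end{prop}

\begin{proof}
Take $k_n=2^{n+n_0}$ with $n_0$ large. Let $u$ be the Euler solution with data $u_0=\sum_{n=1}^Nu_0^{k_n}(\cdot-y_n)$. The $n$-th term has spectrum in $\{||\xi|-k_n|\le1\}$, so $\|u_0\|_{\dot B^0_{2,q}}\lesssim N^{1/q}$ for any points $y_n$.

Let the mutual distances of the $y_n$ tend to infinity. The sum $\bar u=\sum_nu^{k_n}(t,\cdot-y_n)$ has a Lipschitz bound independent of the $y_n$. It solves the Euler equations up to cross terms that tend to $0$ in $L^1(0,t_0;L^2)$. By the $L^2$ energy estimate, $u(t_0)-\bar u(t_0)\to0$ in $L^2$. Thus, for $\varphi_N=\sum_n\varphi(\cdot-y_n)$ and sufficiently distant points,
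\[
\int u(t_0)\cdot\varphi_N\ge c_0N/2,\qquad\|\varphi_N\|_{L^2}\lesssim N^{1/2}.
\]
The spectrum of $\varphi_N$ lies in a fixed annulus, so $\|u(t_0)\|_{\dot B^0_{2,\infty}}\gtrsim N^{1/2}$. By Lemmas \ref{lem:basic} and \ref{lem:stab}, the same two norm bounds hold for nearby data in $C_c^\infty$.

The Euler solution $\delta\lambda u(\delta\lambda^2t,\lambda x)$ has all these norms multiplied by $\delta$. Take $\delta=N^{-\frac14-\frac1{2q}}$ with $N$ large. Then take $\lambda$ so large that $t^*=t_0/(\delta\lambda^2)<\eps$.
\end{proof}

\begin{remark}
Lemma \ref{lem:euler} shows that the solution map of the two-dimensional Euler equations, restricted to smooth data, is not weakly sequentially continuous in $L^2$. Also, $u_0^k\to0$ in $\B1$ for every $\beta<0$. Replacing $u^k$ by $Lu^k(Lt,x)$ with $L$ large and using Lemmas \ref{lem:basic}--\ref{lem:transfer} with $\theta=0$, we get velocity inflation from $\B1$ to $\B\infty$. This holds for the two-dimensional Euler equations whenever $\beta<0$, and for the two-dimensional Navier--Stokes equations whenever $\beta<0$ and $\gamma<-1$.
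\end{remark}

\subsection{Proof of Theorem \ref{thm:inv}}

Propositions \ref{prop:noncrit} and \ref{prop:crit} give density inflation in all the cases stated in (i). If $(\gamma,q,r)=(1,1,1)$, Proposition \ref{prop:apriori} excludes both kinds of inflation. If $(\beta,p,r)=(0,2,2)$, then
\[
\|\rho(t)\|_{L^2}=\|\rho_0\|_{L^2},\qquad\|u(t)\|_{L^2}\le\|u_0\|_{L^2}+t\|\rho_0\|_{L^2}.
\]
So the density does not inflate, and neither does the velocity when $q=2$. For $q<2$ and $q>2$, norm inflation follows from Propositions \ref{prop:buoy} and \ref{prop:B02q}, respectively. \qed

\section{The Fully Dissipative Case}\label{sec:4}

Let $\mu,\nu>0$. Only the endpoint $(\beta,p)=(-1,\infty)$ needs a new construction. We carry it out for the passive system $\BS(\mu,\nu,0)$.

\subsection{The Effect of a Fast Oscillation}

We denote the mean of a $2\pi$-periodic function by $\langle\cdot\rangle$.

\begin{lemma}\label{lem:layer}
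Let $\xi$ be a unit vector and $\alpha,\zeta\in C_c^\infty(\R^2)$. Let $F,G$ be smooth $2\pi$-periodic functions of mean zero. Let $(v^k,\theta^k)$ be smooth solutions of $\BS(\mu,\nu,0)$ such that, weakly in $L^2$ as $k\to\infty$,
\[
v_0^k-\nabla^\perp\big(\alpha F(k\xi\cdot x)\big)\rightharpoonup w_0,\qquad
\theta_0^k-k\zeta G'(k\xi\cdot x)\rightharpoonup\eta_0,
\]
where $w_0,\eta_0\in H^\infty$. Then $\theta^k(t)\to\theta(t)$ in $\mathcal S'$ for every $t>0$, where $(v,\theta)$ is the smooth solution with data
\begin{equation}\label{eq:newdata}
v(0)=w_0-\frac{\langle F^2\rangle}{2\mu}\PP\diver(\alpha^2\xi^\perp\otimes\xi^\perp),\qquad
\theta(0)=\eta_0-\frac{\langle FG\rangle}{\mu+\nu}\,\xi^\perp\cdot\nabla(\alpha\zeta).
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1. Uniform bounds.}
Let $F_\tau=e^{\mu\tau\partial^2}F$ and $G_\tau=e^{\nu\tau\partial^2}G$ be the periodic heat evolutions. Set
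\[
V=\nabla^\perp\big(\alpha F_{k^2t}(k\xi\cdot x)\big),\qquad\Theta=k\zeta G'_{k^2t}(k\xi\cdot x),\qquad\omega_k(t)=e^{-\min\{\mu,\nu\}k^2t}.
\]
These fields have fixed compact support. They are $O(k\omega_k)$, and their gradients are $O(k^2\omega_k)$. Moreover $V=k\alpha F'_{k^2t}(k\xi\cdot x)\xi^\perp+O(\omega_k)$, and $\xi^\perp\cdot\nabla$ annihilates the phase. So the terms of order $k^3$ cancel in each of
\[
(\partial_t-\mu\Delta)V,\qquad V\cdot\nabla V,\qquad(\partial_t-\nu\Delta)\Theta,\qquad V\cdot\nabla\Theta,
\]
and all four are $O(k^2\omega_k)$. The remainder $E=(w^k,\eta^k)=(v^k-V,\theta^k-\Theta)$ therefore obeys
\[
\tfrac12\tfrac d{dt}\|E\|_{L^2}^2+\min\{\mu,\nu\}\|\nabla E\|_{L^2}^2\le Ck^2\omega_k\big(\|E\|_{L^2}^2+\|E\|_{L^2}\big).
\]
Since $\int_0^\infty k^2\omega_k\,dt\lesssim1$, it is bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$ for each $T$. By the equations and Ladyzhenskaya's inequality, $\partial_tE$ is bounded in $L^2(t_1,T;H^{-1})$ for each $t_1>0$. By the Aubin--Lions lemma, a subsequence converges to some $(v,\theta)$ in $L^2((0,T)\times K)$ for every compact $K$, and weakly in $L^2$ at every positive time.

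\textbf{Step 2. The limit.}
We pass to the limit in the weak formulation, with test functions in $C_c^\infty([0,T)\times\R^2)$ that are divergence free for the velocity. The terms linear in $(V,\Theta)$, including the initial terms, tend to $0$ by integration by parts in the phase. The products of $(V,\Theta)$ with $E$ are $O(k^{-1})$ in $L^1_{t,x}$. For the terms quadratic in $(V,\Theta)$, substitute $\tau=k^2t$ and use the Riemann--Lebesgue lemma. This gives, for a test function $\varphi$,
\begin{align*}
\iint V\otimes V:\nabla\varphi&\longrightarrow\int_0^\infty\langle(F_\tau')^2\rangle\,d\tau\int\alpha^2\xi^\perp\otimes\xi^\perp:\nabla\varphi(0,x)\,dx,\\
\iint\Theta V\cdot\nabla\varphi&\longrightarrow\int_0^\infty\langle F_\tau'G_\tau'\rangle\,d\tau\int\alpha\zeta\,\xi^\perp\cdot\nabla\varphi(0,x)\,dx .
\end{align*}
By Fourier series, the two $\tau$-integrals equal $\langle F^2\rangle/(2\mu)$ and $\langle FG\rangle/(\mu+\nu)$. Hence $(v,\theta)$ is a weak solution in $L^\infty L^2\cap L^2H^1$ with data \eqref{eq:newdata}. Two-dimensional Navier--Stokes solutions are unique in this class \cite[Chapter III]{Te}, so $v$ is the smooth solution. The equation for $\theta$ is linear with smooth coefficients, so $\theta$ is unique as well. In particular the whole sequence converges.
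\end{proof}

\subsection{The Endpoint Space}

\begin{prop}\label{prop:endpoint}
For every $1\le r\le\infty$, density inflation holds in $\dot B^{-1}_{\infty,1}\times\dot B^{-1}_{\infty,r}$.
\end{prop}

\begin{proof}
For $\gamma=-1$ and $\lambda\to\infty$, the parameters in Lemma \ref{lem:transfer} tend to $(\mu,\nu,0)$, and $t^*\to0$. So if the proposition fails, the passive system admits no density inflation at any time. Its equation for $\theta$ is linear. Hence there are $\eps_0,M>0$ such that
\begin{equation}\label{eq:contra}
\|\theta(t)\|_{\dot B^{-1}_{\infty,r}}\le M\|\theta_0\|_{\dot B^{-1}_{\infty,r}}\qquad(t>0)
\end{equation}
for all solutions of $\BS(\mu,\nu,0)$ with $C_c^\infty$ data and $\|v_0\|_{\dot B^{-1}_{\infty,1}}\le\eps_0$. We derive a contradiction.

Let $G_N(s)=\sum_{l=0}^{N-1}\cos(2^ls)$. For $\alpha,\zeta\in C_c^\infty$ we have
\begin{equation}\label{eq:osc}
\begin{aligned}
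\limsup_{k\to\infty}\big\|\nabla^\perp(\alpha\cos(k\xi\cdot x))\big\|_{\dot B^{-1}_{\infty,1}}&\le C\|\alpha\|_{L^\infty},\\
\limsup_{k\to\infty}\big\|k\zeta G_N'(k\xi\cdot x)\big\|_{\dot B^{-1}_{\infty,r}}&\le CN^{1/r}\|\zeta\|_{L^\infty}.
\end{aligned}
\end{equation}
Indeed, cutting $\alpha$ and $\zeta$ off smoothly to frequencies below $k/2$ changes these functions by $O(k^{-1})$ in $L^1\cap L^\infty\subset\dot B^{-1}_{\infty,1}$. After this cutoff, the $l$-th term has frequency comparable to $2^lk$. Fix $\delta>0$ with $C\delta<\eps_0$.

\textbf{Step 1. The case $r<\infty$.}
Apply Lemma \ref{lem:layer} with zero remainders and with
\[
\xi=e_2,\qquad F=G=\cos,\qquad\alpha=\delta\chi,\qquad\zeta\in C_c^\infty(B(0,1)).
\]
The limiting density starts from $\frac{\delta}{2(\mu+\nu)}\partial_1\zeta$. In \eqref{eq:contra}, let $k\to\infty$ and then $t\to0$. By \eqref{eq:osc} and Lemma \ref{lem:basic}(a),
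\[
\|\partial_1\zeta\|_{\dot B^{-1}_{\infty,r}}\le C'\|\zeta\|_{L^\infty},
\]
with $C'$ independent of $\zeta$. By mollification and Lemma \ref{lem:basic}(a), this extends to the indicator function $\zeta$ of $\{x_1>0,\ |x|<\frac12\}$. For this function,
\[
2^{-j}(\dot\Delta_j\partial_1\zeta)(2^{-j}x)\longrightarrow\dot\Delta_0\partial_1\mathbf 1_{\{x_1>0\}}(x)\not\equiv0\qquad(j\to\infty).
\]
So its norm is infinite, a contradiction.

\textbf{Step 2. The case $r=\infty$.}
First apply Lemma \ref{lem:layer} with $\xi=e_2$, $F=\cos$, $\zeta=0$ and a fixed $\theta_0\in C_c^\infty$. It shows that \eqref{eq:contra} remains true for the initial velocities
\begin{equation}\label{eq:second}
v_0=-\frac1{4\mu}\PP\big(\partial_1(\alpha^2)e_1\big),\qquad\alpha\in C_c^\infty,\quad\|\alpha\|_{L^\infty}\le\delta .
\end{equation}

Next let $\xi=(1,1)/\sqrt2$, and let $F$ be any smooth periodic function of mean zero with $|F|\le1$. In \eqref{eq:second} take $\alpha=\frac\delta2\chi\sqrt{2+F(k\xi\cdot x)}$, and call the resulting field $v_0^k$. The function $f_k=\chi^2F(k\xi\cdot x)$ satisfies
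\[
\partial_1f_k\,e_1-\tfrac12\nabla f_k+\tfrac12\nabla^\perp f_k=\tfrac12(\partial_1f_k-\partial_2f_k)\,(1,1)\rightharpoonup0\quad\text{in }L^2,
\]
because $\partial_1-\partial_2$ annihilates the phase. Applying $\PP$, we find
\[
v_0^k-\frac{\delta^2}{32\mu}\nabla^\perp f_k\rightharpoonup-\frac{\delta^2}{8\mu}\PP\big(\partial_1(\chi^2)e_1\big).
\]
So Lemma \ref{lem:layer} applies a second time, now with $\theta_0^k=k\chi G_N'(k\xi\cdot x)$. The limiting density starts from
\[
-\frac{\delta^2\langle FG_N\rangle}{32\mu(\mu+\nu)}\,\xi^\perp\cdot\nabla(\chi^3).
\]
As in Step 1, \eqref{eq:contra} and \eqref{eq:osc} give $|\langle FG_N\rangle|\le C''$, with $C''$ independent of $F$ and $N$.

Take $F=\frac12(f-\langle f\rangle)$, where $|f|\le1$ is a smooth approximation of $\operatorname{sgn}G_N$. This yields $\langle|G_N|\rangle\le2C''$. On the other hand, $\langle G_N^2\rangle=N/2$, and $\langle G_N^4\rangle\lesssim N^2$ by lacunarity. H\"older's inequality then gives $\langle|G_N|\rangle\gtrsim N^{1/2}$, which is a contradiction for large $N$.
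\end{proof}

\subsection{Proof of Theorem \ref{thm:diss}}

Case (a) is Proposition \ref{prop:noncrit}; note that $(\beta,p)=(0,2)$ has $\gamma=-1$ and does not occur there. In case (b), take the inviscid solution of Proposition \ref{prop:crit} and apply Lemma \ref{lem:transfer} with $\lambda\to0$. The parameters $(\mu\lambda^2,\nu\lambda^2,1)$ tend to $(0,0,1)$, and the time is unchanged. Case (c) is Proposition \ref{prop:endpoint}.

In all other cases, either $(\gamma,q,r)=(1,1,1)$, or $-1\le\gamma<1$ and $\beta>-1$. Proposition \ref{prop:apriori} then excludes density inflation. If $r\le q$, it excludes norm inflation too, since $\|\rho_0\|_{\B q}\le\|\rho_0\|_{\B r}$. If $q<r$, then $\gamma<1$ and Proposition \ref{prop:buoy} gives norm inflation. \qed

\begin{remark}[Nonhomogeneous spaces]\label{rem:nonhom}
Consider density inflation with $\gamma\le1$ in the inviscid case or $\gamma\le-1$ in the dissipative case. The construction then ends with Lemma \ref{lem:transfer} and $\lambda\to\infty$; for the inviscid system with $\gamma=1$ we may append this step, by scale invariance. Each component of the data has the form $f^\lambda=\lambda^{-\gamma}f(\lambda x)$ with a fixed $f\in C_c^\infty\cap\B1$. Its low-frequency part tends to $0$, because
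\[
\|\dot S_0f^\lambda\|_{L^p}\lesssim\lambda^{-\beta}\|f\|_{L^p}\quad(\beta>0),\qquad
\|\dot S_0f^\lambda\|_{L^p}\le\sum_{2^j\le1/\lambda}2^{j\beta}\|\dot\Delta_jf\|_{L^p}\quad(\beta\le0).
\]
The lower bound for $\rho(t^*)$ comes from finitely many blocks, and these move to high frequencies. Thus density inflation holds in $B^\beta_{p,q}\times B^\beta_{p,r}$ as well.
\end{remark}

\appendix
\section{A Priori Bounds in the Remaining Spaces}\label{app}

\begin{prop}\label{prop:apriori}
Assume one of the following:
\begin{enumerate}
\item[(A)] $\mu,\nu\ge0$, $\gamma=1$, and $s=s_*=1$;
\item[(B)] $\mu,\nu>0$, $-1\le\gamma<1$, $\beta>-1$, $1\le s\le\infty$, and $s_*=\infty$.
\end{enumerate}
There are $c,C>0$ with the following property. Every smooth solution of \eqref{eq:B} on $[0,T]$, $T\le1$, with $C_c^\infty$ data and $\|u_0\|_{\B{s_*}}+\|\rho_0\|_{\B{s_*}}\le c$ satisfies, for $t\le T$,
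\[
\|\rho(t)\|_{\B s}\le C\|\rho_0\|_{\B s},\qquad\|u(t)\|_{\B s}\le C\big(\|u_0\|_{\B s}+\|\rho_0\|_{\B s}\big).
\]
\end{prop}

\begin{proof}
Write $f_j=\dot\Delta_jf$ and $\omega=\min\{\mu,\nu\}$.

\textbf{Step 1. One block.}
Fix $j$ and $t$. For $0\le\tau\le t$, let $M=e^{\nu(t-\tau)\Delta}\dot\Delta_j$ if $f=\rho$, and $M=e^{\mu(t-\tau)\Delta}\dot\Delta_j\PP$ if $f=u$. As in \cite[Lemma 2.4]{BCD}, the kernel $K$ of $M$ satisfies
\[
\|K\|_{L^1}+2^j\||x|K\|_{L^1}+2^{-j}\|\nabla K\|_{L^1}\lesssim e^{-c\omega4^j(t-\tau)},
\]
and $\|Mg\|_{L^p}\lesssim e^{-c\omega4^j(t-\tau)}\|g_j\|_{L^p}$. The function $Mf(\tau)$ solves the transport equation
\[
(\partial_\tau+\dot S_{j-4}u\cdot\nabla)Mf=[\dot S_{j-4}u\cdot\nabla,M]f-\sum_{l\ge j-3}M(u_l\cdot\nabla f),
\]
with the extra term $M(\rho e_2)$ when $f=u$. We examine the spectra of the terms on the right. The commutator involves only $f_l$ with $|l-j|\le2$. The terms with $|l-j|\le3$ involve only $\dot S_{j+5}f$. The terms with $l\ge j+4$ can be written in divergence form and involve only $f_{l'}$ with $|l'-l|\le2$. The $L^p$ estimate for transport by a divergence-free field gives
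\begin{equation}\label{eq:block}
\|f_j(t)\|_{L^p}\lesssim e^{-c\omega4^jt}\|f_j(0)\|_{L^p}+\int_0^te^{-c\omega4^j(t-\tau)}R_j(\tau)\,d\tau,
\end{equation}
where
\begin{align*}
R_j={}&\|\nabla\dot S_{j-4}u\|_{L^\infty}\sum_{|l-j|\le2}\|f_l\|_{L^p}+\|\nabla\dot S_{j+5}f\|_{L^\infty}\sum_{|l-j|\le3}\|u_l\|_{L^p}\\
&+2^j\sum_{l\ge j+4}\|u_l\|_{L^\infty}\sum_{|l'-l|\le2}\|f_{l'}\|_{L^p},
\end{align*}
plus $\|\rho_j\|_{L^p}$ when $f=u$.

\textbf{Step 2. Summation.}
Put $m_j=T$ in case (A) and $m_j=\min\{T,4^{-j}\}$ in case (B). In both cases
\[
\int_0^Te^{-c\omega4^jt}\,dt\lesssim m_j,\qquad m_j2^{j(1-\gamma)}\le T^{(1+\gamma)/2}\le1 .
\]
Define
\begin{gather*}
x_j(f)=2^{j\beta}\big(\|f_j\|_{L^\infty_TL^p}+m_j^{-1}\|f_j\|_{L^1_TL^p}\big),\qquad X_s(f)=\|(x_j(f))_j\|_{\ell^s},\\
\tilde x_j(f)=\sum_{|l-j|\le3}x_l(f),\qquad y_j(f)=\sum_{l\le j+5}2^{(l-j)(1-\gamma)}x_l(f).
\end{gather*}
By \eqref{eq:L1} and $\gamma>-2$, the quantities $X_s$ are finite and continuous in $T$. They tend to $2\|f(0)\|_{\B s}$ as $T\to0$.

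In each product in $R_j$, estimate one factor in $L^1_T$ and the other in $L^\infty_T$. Then \eqref{eq:block} and Bernstein's inequality yield
\[
x_j(f)\lesssim2^{j\beta}\|f_j(0)\|_{L^p}+y_j(u)\tilde x_j(f)+y_j(f)\tilde x_j(u)+\sum_{l>j}2^{(j-l)(\beta+1)}x_l(u)\tilde x_l(f),
\]
plus $x_j(\rho)$ when $f=u$. In case (A), $\|y(f)\|_{\ell^\infty}\le X_1(f)$. In case (B), $\|y(f)\|_{\ell^s}\lesssim X_s(f)$ for every $s$, because $\gamma<1$. Since $\beta>-1$, in both cases
\begin{align*}
X_s(\rho)&\le C\|\rho_0\|_{\B s}+CX_{s_*}(u)X_s(\rho),\\
X_s(u)&\le C\|u_0\|_{\B s}+CX_{s_*}(u)X_s(u)+CX_s(\rho).
\end{align*}
For $s=s_*$ and small $c$, a continuity argument in $T$ gives $CX_{s_*}(u)\le\frac12$. The quadratic terms can then be absorbed for every admissible $s$, which proves the proposition.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, {\em Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, Heidelberg, 2011.

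\bibitem{BHI} R. Bianchini, L. E. Hientzsch and F. Iandoli, {\em Strong ill-posedness in $L^\infty$ of the 2D Boussinesq equations in vorticity form and application to the 3D axisymmetric Euler equations}, SIAM J. Math. Anal. 56 (2024), 5915--5968.

\bibitem{BM} R. Bianchini and L. Mart\'inez-Zoroa, {\em Non existence of the stable 2D Boussinesq equations in $H^2$ via density-vorticity feedback}, arXiv:2609.38584, 2026.

\bibitem{BL} J. Bourgain and D. Li, {\em Strong ill-posedness of the incompressible Euler equation in borderline Sobolev spaces}, Invent. Math. 201 (2015), 97--157.

\bibitem{BP} J. Bourgain and N. Pavlovi\'c, {\em Ill-posedness of the Navier--Stokes equations in a critical space in 3D}, J. Funct. Anal. 255 (2008), 2233--2247.

\bibitem{Br} Y. Brenier, {\em Homogeneous hydrostatic flows with convex velocity profiles}, Nonlinearity 12 (1999), 495--512.

\bibitem{CN} D. Chae and H.-S. Nam, {\em Local existence and blow-up criterion for the Boussinesq equations}, Proc. Roy. Soc. Edinburgh Sect. A 127 (1997), 935--946.

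\bibitem{CX} Q. Chen and Y. Xie, {\em Norm inflation for inviscid and fully dissipative Boussinesq systems in supercritical spaces}, arXiv:2607.13694, 2026.

\bibitem{CCT} M. Christ, J. Colliander and T. Tao, {\em Ill-posedness for nonlinear Schr\"odinger and wave equations}, arXiv:math/0311048, 2003.

\bibitem{CP} M. P. Coiculescu and S. Palasek, {\em Non-uniqueness of smooth solutions of the Navier--Stokes equations from critical data}, arXiv:2503.14699, 2025.

\bibitem{CKV} P. Constantin, I. Kukavica and V. Vicol, {\em Contrast between Lagrangian and Eulerian analytic regularity properties of Euler equations}, arXiv:1504.00727, 2015.

\bibitem{CMO} D. C\'ordoba, L. Mart\'inez-Zoroa and W. S. O\.za\'nski, {\em Instantaneous gap loss of Sobolev regularity for the 2D incompressible Euler equations}, Duke Math. J. 173 (2024), 1931--1971.

\bibitem{EJ} T. Elgindi and I.-J. Jeong, {\em Ill-posedness for the incompressible Euler equations in critical Sobolev spaces}, Ann. PDE 3 (2017), Paper No. 7.

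\bibitem{EM} T. Elgindi and N. Masmoudi, {\em $L^\infty$ ill-posedness for a class of equations arising in hydrodynamics}, Arch. Ration. Mech. Anal. 235 (2020), 1979--2025.

\bibitem{FWW} Z. Feng, Y. Wang and J. Wu, {\em Sharp Sobolev thresholds and rapid rotation for Navier--Stokes equations with fractional horizontal dissipation}, arXiv:2611.24356, 2026.

\bibitem{LY} J. Li and Y. Yu, {\em Strong ill-posedness of the 2D Boussinesq equations in supercritical Besov spaces}, arXiv:2606.15541, 2026.

\bibitem{LW} Z. Li and W. Wang, {\em Norm inflation for the Boussinesq system}, Discrete Contin. Dyn. Syst. Ser. B 26 (2021), 5449--5463.

\bibitem{LWZ} X. Liu, M. Wang and Z. Zhang, {\em Local well-posedness and blowup criterion of the Boussinesq equations in critical Besov spaces}, J. Math. Fluid Mech. 12 (2010), 280--292.

\bibitem{Luo1} X. Luo, {\em Ill-posedness of incompressible fluids in supercritical Sobolev spaces}, arXiv:2404.07813, 2024.

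\bibitem{Luo2} X. Luo, {\em Sharp norm inflation for 3D Navier--Stokes equations in supercritical spaces}, arXiv:2504.08288, 2025.

\bibitem{MB} A. J. Majda and A. L. Bertozzi, {\em Vorticity and Incompressible Flow}, Cambridge University Press, Cambridge, 2002.

\bibitem{Ni} T. Nishida, {\em A note on a theorem of Nirenberg}, J. Differential Geom. 12 (1977), 629--633.

\bibitem{SK} K. R. Shikh Khalil, {\em Strong ill-posedness of the 2d incompressible Euler equation in critical Besov spaces}, arXiv:2606.08924, 2026.

\bibitem{Te} R. Temam, {\em Navier--Stokes Equations: Theory and Numerical Analysis}, North-Holland, Amsterdam, 1977.

\bibitem{Wang} B. Wang, {\em Ill-posedness for the Navier--Stokes equations in critical Besov spaces $\dot B^{-1}_{\infty,q}$}, Adv. Math. 268 (2015), 350--372.

\end{thebibliography}
\end{document}
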